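\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lm}{{\triangleright}}
\newcommand{\rmk}{{\triangleleft}}

\title{Automatic Functions, Linear Time and\\ Short Crossing Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Case, Jain, Seah and Stephan proved that the automatic functions are exactly
those which a one-tape Turing machine, deterministic or not, computes in
linear time with input and output aligned at the left end of the tape. This
note gives a short and self-contained proof of their theorem. The known route
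from machines to automata starts with the classical result that linear time
forces all crossing sequences to be of bounded length. It is shown here that
this step can be left out. If the machine runs in time $c(n+1)$, then the
crossing sequences of length at most $c$ already provide the states of an
automaton, and a single inequality shows that finitely many transitions
between these states suffice.
\end{abstract}

\section{Introduction}

A function on strings is automatic if a finite automaton, reading argument and
value in parallel, can check that the value is correct \cite{Ho83,KN95}. Case,
Jain, Seah and Stephan \cite[Section~2]{CJSS13} matched this notion of checking
with a notion of computing. They showed that a function is automatic iff it is
computed in linear time by a one-tape Turing machine which is
position-faithful, meaning that the output begins in the cell where the input
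began. Furthermore, it makes no difference whether the machine is
deterministic. Earlier studies of functions computable in linear time are due
to Trakhtenbrot \cite{Tr64} and Wagner \cite{Wa75}.

The harder direction is the one from machines to automata. Its known proof,
like that of the corresponding theorem for sets, has two stages. The first
stage shows that the crossing sequences of a linear time machine have bounded
length. This goes back to Hennie \cite{He65}, Trakhtenbrot \cite{Tr64},
Hartmanis \cite{Ha68} and Kobayashi \cite{Ko85}; Tadaki, Yamakami and Lin
\cite{TYL10} and Pighizzini \cite{Pi09} treated non-deterministic machines. The
usual argument takes a shortest input with a long crossing sequence, finds
three equal crossing sequences by counting, and removes a piece of the input
while keeping the long sequence. The second stage turns the bound into an
automaton. In \cite{CJSS13} the first stage is quoted. The second is done by an
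automaton which guesses the history of each cell and tests it against the
transition table; this automaton reads padded words, and a first-order
definition then removes the padding.

The proof in Section~\ref{se:main} does without the first stage. For a machine
with time bound $c(n+1)$, call a crossing sequence short if its length is at
most $c$. A stretch of tape without short crossing sequences costs at least
$c+1$ steps per cell and earns only $c$. If it lies between two given short
crossing sequences, then it can be transplanted into one fixed computation,
whose remaining cells can cover only a fixed deficit. So the stretch has
bounded length and can be read in one transition. No minimal counterexample or
pigeonhole argument is needed. As the transitions are copied from actual
computations, the local test and the padding also disappear, and the machine
need not be put into any normal form.

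Crossing sequences and the cutting and pasting of computations
(Claim~\ref{cl:splice}) are classical \cite{He65,Tr64}, as are the ideas of
comparing their lengths with the time constant and of deriving regularity from
cut and paste. The closest precursor of the transplanting step is a lemma of
Gajser \cite[Lemma~3.2]{Ga13}, who inserts many copies of an expensive piece of
tape into a fixed context in order to violate a time bound. The contribution
of this note is Claim~\ref{cl:gap} and its use in place of the bound on all
crossing sequences. For the direction from automata to machines no new idea is
claimed. It uses the forward and backward search known from automatic groups
\cite[Theorem~2.3.10]{ECHLPT92} and from the decomposition of rational
functions by Elgot and Mezei \cite{EM65}. This is the two-pass algorithm of
\cite{CJSS13}, here without the counting of runs and without the estimate on
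the length of the output.

\section{From Automata to Machines and Back}\label{se:main}

First the two models are recalled. Throughout, $\Sigma$ and $\Delta$ are finite
alphabets which contain neither the end symbol $\boxplus$ nor the blank
$\boxdot$, and $f$ is a possibly partial function from $\Sigma^*$ to
$\Delta^*$. A function of several arguments is covered by taking their
convolution as the input. For an input or output string $x$, let $x_i$ be its
$i$-th symbol if $1\le i\le |x|$, and let $x_i=\boxdot$ if $i>|x|$.

\begin{defn}
The \emph{convolution} of $x$ and $y$ is the word
$\conv(x,y)=(x_1,y_1)\ldots(x_m,y_m)$ with $m=\max\{|x|,|y|\}$. The function
$f$ is \emph{automatic} iff its graph
$G=\{\conv(x,f(x)):x\in\dom(f)\}$ is regular.
\end{defn}

\begin{defn}[Case, Jain, Seah and Stephan \cite{CJSS13}]
A \emph{position-faithful one-tape Turing machine} has cells $0,1,2,\ldots$,
of which cell $0$, and no other, always holds $\boxplus$. In one step it reads
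and rewrites the scanned cell, changes its state and moves the head by at most
one cell. A run on input $x$ begins in the start state, with tape
$\boxplus x\boxdot^\infty$ and the head on cell $0$. The run is
\emph{accepting} if it reaches an accepting state, where it stops. Its
\emph{output} is then the string between $\boxplus$ and the first $\boxdot$;
the rest of the tape and the position of the head are arbitrary.

The machine \emph{computes} $f$ iff it has an accepting run exactly on the
inputs $x\in\dom(f)$ and every accepting run on $x$ has output $f(x)$. It works
in \emph{linear time} iff there is a positive integer $c$ such that every run
on every input $x$ has at most $c(|x|+1)$ steps.
\end{defn}

\begin{thm}[Case, Jain, Seah and Stephan \cite{CJSS13}]\label{th:main}
The following statements are equivalent:
\begin{itemize}
\item[(a)] $f$ is automatic;
\item[(b)] a deterministic position-faithful one-tape Turing machine computes
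$f$ in linear time;
\item[(c)] a non-deterministic position-faithful one-tape Turing machine
computes $f$ in linear time.
\end{itemize}
\end{thm}

\noindent
Clearly (b) implies (c). The next two theorems supply the remaining
implications.

\begin{thm}\label{th:machine}
Every automatic function $f$ is computed by a deterministic position-faithful
one-tape Turing machine in time $2|x|+O(1)$.
\end{thm}

\begin{proof}
On its way to the right the machine records which states an automaton for the
graph can reach. On its way back it follows any accepting path and writes down
the output belonging to it.

Let a deterministic finite automaton with start state $q_0$ and transition
function $\delta$ recognise $G$. Call a state $q$ \emph{completable} if, for
some $z\in\Delta^*$, the word $\conv(\varepsilon,z)$ leads from $q$ to an
accepting state. For each completable $q$, fix one such string $z_q$. These
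finitely many strings are built into the machine. For an input $x$ of length
$n$, let
\[
 S_0=\{q_0\},\qquad
 S_i=\{\delta(q,(x_i,b)):q\in S_{i-1},\ b\in\Delta\cup\{\boxdot\}\}
 \quad(1\le i\le n).
\]
The machine works as follows, making all choices according to a fixed order.
\begin{enumerate}
\item It moves right over the input, keeping the current set in its finite
control and replacing each $x_i$ by $(x_i,S_{i-1})$. It arrives at the first
blank knowing $S_n$.
\item If $S_n$ has no completable state, it rejects. Otherwise it chooses a
completable $q_n\in S_n$, writes $z=z_{q_n}$ from cell $n+1$ onwards and
returns to cell $n$.
\item For $i=n,n-1,\ldots,1$, it stands on cell $i$ knowing a state
$q_i\in S_i$. It chooses $q_{i-1}\in S_{i-1}$ and
$b_i\in\Delta\cup\{\boxdot\}$ with $\delta(q_{i-1},(x_i,b_i))=q_i$, which exist
by the definition of $S_i$. It writes $b_i$ and moves left. On $\boxplus$ it
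accepts.
\end{enumerate}
This takes $2n+O(1)$ steps. If $x\in\dom(f)$, then the first $n$ letters of
$\conv(x,f(x))$ lead to a completable state in $S_n$, so the machine accepts.
Conversely, if the machine accepts, then its final tape is
$\boxplus b_1\ldots b_nz\boxdot^\infty$, and the automaton accepts
$(x_1,b_1)\ldots(x_n,b_n)\cdot\conv(\varepsilon,z)$. This word lies in $G$ and
its first components spell $x$ followed by blanks only, so it is
$\conv(x,f(x))$. Hence $x\in\dom(f)$ and the output is $f(x)$.
\end{proof}

\begin{thm}\label{th:automaton}
If a non-deterministic position-faithful one-tape Turing machine computes $f$
in linear time, then $f$ is automatic.
\end{thm}

\begin{proof}
The plan is to annotate the words of the graph with crossing sequences.
Claim~\ref{cl:splice} shows that two annotated words can be spliced at any
common letter. Claim~\ref{cl:gap} deduces that short crossing sequences are
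never far apart, and the automaton then jumps from each of them to the next.

Let $c(|x|+1)$ be the time bound. One may assume that $\dom(f)\neq\emptyset$.
Consider an accepting run with input $x$ and output $y$. Its \emph{crossing
sequence} $s_i$ lists, in order of time, the states entered by the steps which
move the head from cell $i$ to cell $i+1$ or back. The \emph{trace} of the run
is the word
\[
 t=\lm\,(x_1,y_1,s_1)\ldots(x_m,y_m,s_m)\,\rmk,\qquad m=\max\{|x|,|y|\},
\]
over the infinite alphabet consisting of two markers $\lm,\rmk$ and all triples
of an input symbol or blank, an output symbol or blank, and a finite sequence
of states. Let $\pi$ be the homomorphism which deletes the markers and the
third components. Then $G$ is the image of the set of all traces under $\pi$.

The \emph{weight} of a triple is the length of its third component, markers
have weight $0$, and the weight of a word is the sum of the weights of its
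letters. Each step contributes to at most one crossing sequence, so every trace
$t$ satisfies
\begin{equation}\label{eq:budget}
 \mathrm{weight}(t)\le c\,(|x|+1)\le c\,|t|.
\end{equation}

\begin{clm}\label{cl:splice}
If $a$ is a letter and $uav$ and $u'av'$ are traces, then $uav'$ is a trace.
\end{clm}

\noindent
If $a$ is a marker, then $uav'$ is one of the two given traces. Otherwise let
the traces belong to runs $R$ and $R'$, and write
$a=(x_i,y_i,s_i)=(x'_j,y'_j,s'_j)$, where $i=|u|$, $j=|u'|$ and primes refer to
$R'$. Cut the tape of $R$ after cell $i$ and the tape of $R'$ after cell $j$.
The steps across the cut divide each run into $|s_i|+1$ phases, each such step
being the last of its phase. The phases take place alternately to the left and
to the right of the cut, beginning on the left.

Join the left part of the initial tape of $R$ to the right part of the initial
tape of $R'$. On this tape perform the first phase of $R$, the second of $R'$,
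the third of $R$ and so on. A phase reads and writes only on its own side.
Unless it is the first, it begins next to the cut in the state prescribed by
$s_i=s'_j$. By induction, each phase therefore finds the state, the head and
the contents of its side as they were in its original run. The result is a
legal computation $R''$. It accepts, as its last phase is the last phase of $R$
or of $R'$. It inherits the final tape contents and the crossing sequences from
$R$ on the left of the cut and from $R'$ on the right, and it has $s_i$ at the
cut.

It remains to identify the input $x''$ and the output $y''$ of $R''$. If
$y_i=y'_j\neq\boxdot$, then neither final tape has a blank left of its cut, so
$y''=y_1\ldots y_i\,y'_{j+1}\ldots y'_{|y'|}$. If $y_i=y'_j=\boxdot$, then the
output of $R$ ends left of the cut, so $y''=y$; moreover $y'_k=\boxdot$ for all
$k>j$. In both cases
\[
 y''_1y''_2\ldots\;=\;y_1\ldots y_i\,y'_{j+1}y'_{j+2}\ldots
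\]
The same two cases, applied to $x_i=x'_j$, show that the joined initial tape is
$\boxplus x''\boxdot^\infty$ for a string $x''\in\Sigma^*$ with
$x''_1x''_2\ldots=x_1\ldots x_i\,x'_{j+1}x'_{j+2}\ldots$\,. Thus $R''$ is an
accepting run on $x''$ with trace $uav'$, and the claim is proved.

\medskip
Call a letter \emph{light} if its weight is at most $c$ and \emph{heavy}
otherwise. There are only finitely many light letters, and the markers are
among them. For light letters $a$ and $b$, let $Z(a,b)$ be the set of all
possibly empty words $z$ of heavy letters such that $azb$ is a factor of some
trace.

\begin{clm}\label{cl:gap}
For all light letters $a$ and $b$, the words in $Z(a,b)$ have bounded length.
\end{clm}

\noindent
If $Z(a,b)$ is not empty, fix one trace $uaz_0bv$. Now let $z\in Z(a,b)$ be
arbitrary, with a trace $u'azbv'$. Splicing at $a$ shows that $uazbv'$ is a
trace, and splicing at $b$ then shows that $uazbv$ is a trace. Every letter of
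$z$ has weight at least $c+1$, so \eqref{eq:budget} gives
\[
 (c+1)\,|z|\;\le\;c\,(|z|+|uabv|),\qquad\text{that is,}\qquad
 |z|\le c\,|uabv|.
\]
The right-hand side does not depend on $z$, which proves the claim.

\medskip
Now take the automaton whose states are the light letters, with start state
$\lm$ and accepting state $\rmk$, and which has a transition from $a$ to $b$
labelled $\pi(zb)$ for every $z\in Z(a,b)$. The labels are words over a finite
alphabet and, by Claim~\ref{cl:gap}, have bounded length. So there are only
finitely many transitions, and the automaton recognises a regular set.

This set contains $G$, since cutting a trace $t$ after each light letter gives
an accepting path labelled $\pi(t)$. For the other inclusion, one shows by
induction that every path from $\lm$ to a state $a$ has the label $\pi(ua)$ for
some prefix $ua$ of a trace. For the empty path take the prefix $\lm$. If the
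path is extended by a transition to $b$ which comes from a trace $u'azbv'$,
then $uazbv'$ is a trace by Claim~\ref{cl:splice}, and its prefix $uazb$ is as
required. A prefix ending in $\rmk$ is a whole trace, so the label of every
accepting path is in $G$. Hence $G$ is regular.
\end{proof}

\begin{rem}
Heavy letters can occur, and their weight is not bounded in terms of $c$ alone.
For a fixed $k$, let a machine walk right and accept if it meets a blank in one
of the cells $1,\ldots,k$. Otherwise it walks on to cell $k+1$, makes $k$ round
trips to cell $k$ and accepts. It computes the identity in time $3(|x|+1)$ and
has a crossing sequence of length $2k+1$. This is why the transitions above
read words rather than single letters.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{th:automaton} uses the time bound only in
\eqref{eq:budget}, and it never uses that the output is determined by the
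input. So it shows slightly more: if every accepting run with input $x$ and
output $y$ has at most $c(\max\{|x|,|y|\}+1)$ steps, then the convolutions of
all input-output pairs form a regular set. It would not suffice to ask for just
one fast accepting run on each accepted input, since such machines accept
non-regular sets \cite{Mi91}.
\end{rem}

\section{Conclusion}

Theorems~\ref{th:machine} and~\ref{th:automaton} establish the full
characterisation of Theorem~\ref{th:main}, for partial functions and
non-deterministic machines as well, using only the equivalence of the usual
kinds of finite automata. The direction from machines to automata rests on two
properties of traces: they can be spliced at a common letter, and their average
weight per letter is at most $c$.

The argument is tailored to linear time. Unlike the classical counting method,
it does not extend as it stands to time $o(n\log n)$, and it gives no explicit
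bound on the size of the automaton. Neither is needed for the
characterisation.

\end{document}
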